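\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin},1}}
\newcommand{\eps}{\varepsilon}

\title[Reduced finitary power monoids of cancellative monoids]{Isomorphisms of reduced finitary power monoids of cancellative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M10, 20M14}
\keywords{isomorphism problem, power monoid, cancellative monoid, automorphism}

\begin{document}

\begin{abstract}
The finite subsets of a monoid $H$ that contain the identity form a monoid $\Pf(H)$ under set multiplication. Given a cancellative, not necessarily commutative monoid $H$, we determine all monoids $K$ with $\Pf(H)\simeq\Pf(K)$ and all isomorphisms between the two power monoids. This extends a theorem of Rago on pairs of commutative, cancellative monoids and proves a conjecture of Peng and Deng. We also answer a question of Tringali and Yan by showing that, without cancellativity, an isomorphism need not preserve cardinalities.
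\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a monoid with identity $1$. Under the operation
\[(X,Y)\mapsto XY=\{xy:x\in X,\ y\in Y\},\]
the subsets of $H$ containing $1$ form a monoid $\mathcal P_1(H)$. Its submonoid of finite sets, denoted by $\Pf(H)$, is the \textit{reduced finitary power monoid} of $H$, introduced by Fan and Tringali \cite{FT}. An isomorphism $h:H\to K$ gives rise to an isomorphism $\Pf(H)\to\Pf(K)$, $X\mapsto h(X)$, called the \textit{augmentation} of $h$. In the tradition of Tamura and Shafer \cite{TS}, one asks whether $\Pf(H)$ determines $H$ and, more ambitiously, whether every isomorphism of power monoids is an augmentation.

Tringali and Yan answered the first question positively for submonoids of $(\mathbb Q_{\geq0},+)$, as conjectured for numerical monoids by Bienvenu and Geroldinger \cite{BG,TY1}, and later for torsion groups \cite{TY3}. Rago found counterexamples among commutative valuation monoids \cite{Ra1}. In \cite[Theorem 18]{Ra3}, he went on to describe all pairs of commutative, cancellative monoids with isomorphic reduced finitary power monoids. According to \cite{Tr}, he has also announced a positive answer for pairs of arbitrary groups, and we claim no priority for that special case.

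The second question already has a negative answer for $(\N_0,+)$, because of the reversion $X\mapsto\max X-X$, which is the only non-trivial automorphism in this case \cite{BLPS,TY2}. Every automorphism is known to be an augmentation for the other numerical monoids \cite{BT}, for abelian groups different from the Klein four-group $C_2^2$ (\cite{Ra2} in the finite case and \cite{PD} in general), and for commutative, cancellative monoids with a unit of infinite order \cite{PD}. Peng and Deng \cite{PD} conjectured the same for commutative, cancellative monoids $H\not\simeq C_2^2$ whose unit group is torsion and non-trivial.

In this paper, we settle both questions whenever one of the two monoids is cancellative. Neither monoid is required to be commutative, and nothing is assumed about the second one. Let $H$ be cancellative and not isomorphic to $C_2$ or $C_2^2$, two exceptions that are already understood. If $H$ has a non-trivial unit, then every isomorphism $\Pf(H)\to\Pf(K)$ is an augmentation (Theorem \ref{nonreduced}). If not, then $H$ has a canonical central valuation submonoid $H_c$, and our main result (Theorem \ref{main}) says that $K$ arises from $H$ by replacing $H_c$ with the positive cone $V$ of a total order on the quotient group of $H_c$. Moreover, up to an augmentation, the isomorphism divides each set by its least element in $H_c$ with respect to this order. For commutative $H$ and $K$, these are the monoids and maps constructed by Rago. The conjecture of Peng and Deng follows, and so does a positive answer to the isomorphism problem for $\mathcal P_1(H)$ in the class of cancellative monoids.

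We do not classify the pairs in which neither monoid is cancellative. Example \ref{wild} shows that our description fails there: a commutative monoid of order $7$ has a power monoid with an automorphism that changes cardinalities. This answers a question in \cite[Section 3]{TY3}.

In the next section, we recall the pullback of Tringali and Yan and prove that cancellativity passes from $H$ to $K$. Groups are treated in Section \ref{sec:groups}. For all other monoids, we determine the images of $3$-element sets in Section \ref{sec:three} and show in Section \ref{sec:rigid} that these determine the isomorphism. The classification is completed in Section \ref{sec:main}.

\section{Preliminaries and the transfer of cancellativity}

We write $\N$ and $\N_0$ for the positive and the non-negative integers. Let $H$ be a monoid. Its unit group is $H^\times$, and $H$ is \textit{reduced} if $H^\times=\{1\}$. For $a\in H$, we set
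\[[a]:=\{1,a\}\qquad\text{and}\qquad\langle a\rangle:=\{a^n:n\in\N_0\},\]
and $a$ has \textit{infinite order} if $\langle a\rangle$ is infinite. We will constantly use that $X\cup Y\subseteq XY$ for $X,Y\in\Pf(H)$.

Suppose that $H$ is \textit{cancellative}, that is, each of $ab=ac$ and $ba=ca$ implies $b=c$. Then $ab=1$ implies $ba=1$, so a product with a non-unit factor is a non-unit, and non-units have infinite order. If $s$ has infinite order, then an equation $s^np=q$ or $ps^n=q$ holds for at most one $n$; hence finitely many such equations can be avoided by taking $n$ large. For a set $S$ of central elements, $H[S^{-1}]$ denotes the monoid of fractions with denominators in the submonoid generated by $S$. It is cancellative, it contains $H$, and the elements of $S$ are central units in it.

An isomorphism $\Pf(H)\to\Pf(K)$ is also an isomorphism between the power monoids of the opposite monoids. Therefore, each statement about it has a left-right \textit{dual}. Our starting point is the following result.

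\begin{theorem}[{\cite[Corollary 3.3]{TY3}}]\label{pullback}
Let $H,K$ be monoids and $f:\Pf(H)\to\Pf(K)$ an isomorphism. There is a bijection $g:H\to K$ such that $f([a])=[g(a)]$ for all $a\in H$.
\end{theorem}

The map $g$ is the \textit{pullback} of $f$. Note that $g(1)=1$ and that $g^{-1}$ is the pullback of $f^{-1}$.

\begin{proposition}[{\cite[Propositions 4.1 and 4.3]{TY3}, \cite[Lemma 2.3]{BT}}]\label{powers}
In the situation of Theorem \ref{pullback}, we have $|\langle a\rangle|=|\langle g(a)\rangle|$ for all $a\in H$. If $a$ has infinite order, or if $H$ and $K$ are both cancellative, then $g(a^n)=g(a)^n$ for all $n\in\N_0$.
\end{proposition}

The equation in the next lemma was introduced by Rago \cite[Lemma 4]{Ra3} and used for non-commutative cancellative monoids in \cite[Proposition 2.4]{BT}. We need to count its solutions without cancellativity.

\begin{lemma}\label{count}
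Let $M$ be a monoid, $x\in M$ and $Z\in\Pf(M)$. Suppose that, for each $z\in Z$, the elements $x^iz$ with $i\in\N_0$ are pairwise distinct, and let $d:=\min_i|x^iZ|$. Then, for all large $n$, the equation $[x^n]A=[x^n]^3Z$ has exactly $2^d$ solutions $A\in\Pf(M)$.
\end{lemma}

\begin{proof}
If $z,z'\in Z$ satisfy $x^iz=x^jz'$ and $x^kz=x^lz'$, then $x^{j+k}z'=x^{i+l}z'$, and so $j-i=l-k$. Hence, for $t:=x^n$ with $n$ large, the sets $t^iZ$ are pairwise disjoint. As the sequence $|x^iZ|$ is non-increasing, we may also assume that $|t^iZ|=d$ for $i\geq1$, so that $t$ maps $t^2Z$ bijectively onto $t^3Z$. A solution $A$ lies in $Z\cup tZ\cup t^2Z\cup t^3Z$ and cannot meet $t^3Z$. It must then contain $Z$ and $t^2Z$, while $A\cap tZ$ is arbitrary.
\end{proof}

\begin{proposition}\label{cancel}
Let $H$ be a cancellative monoid with $|H|\neq2$, let $K$ be any monoid and $f:\Pf(H)\to\Pf(K)$ an isomorphism. Then $K$ is cancellative. If $H$ has an element of infinite order, then $|f(X)|=|X|$ for all $X\in\Pf(H)$.
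\end{proposition}

\begin{proof}
Let $g$ be the pullback of $f$; we may assume that $|H|\geq3$. Suppose that $e=g(c)\neq1$ is an idempotent. Then $[c]^2=[c]$, whence $c^2=1$. Choose $b\in H\setminus[c]$ and set $y:=g(b)$. The solutions $A\in\Pf(H)$ of $[c]A=[c][b]$ are the subsets of the $4$-element set $\{1,c,b,cb\}$ that contain $1$ and meet $\{b,cb\}$, so there are six of them. On the other hand, a solution of $[e]A=[e][y]$ is a subset of $\{1,e,y,ey\}$ and contains $y$. Indeed, otherwise $y\in eA$, so that $ey=y$, $A\subseteq[e]$ and $eA=\{e\}$, which is absurd. This leaves at most four solutions, a contradiction. Thus $1$ is the only idempotent of $K$, and every element of finite order in $K$ is a unit.

Let now $x\in K$ have infinite order. By Proposition \ref{powers} and Lemma \ref{count}, applied in $H$, for every $Z\in\Pf(K)$ the equation
\begin{equation}\label{eq:count}
[x^n]A=[x^n]^3Z
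\end{equation}
has $2^{|f^{-1}(Z)|}$ solutions once $n$ is large. Suppose that $x^kw=w$ for some $k\in\N$ and $w\in K$. Then $w\notin\langle x\rangle$. If $Z=[w]$ and $t=x^n$ with $k\mid n$, then the right-hand side of \eqref{eq:count} is $\{1,t,t^2,t^3,w\}$, and every solution contains $t^2$ and $w$ but not $t^3$. So there are at most two solutions instead of four. This contradiction shows that Lemma \ref{count} applies to $x$ and every $Z\in\Pf(K)$, which gives
\[|f^{-1}(Z)|=\min_i|x^iZ|.\]
If $xy=xy'$ with $y\neq y'$, then $Z=\{1,y,y'\}$ satisfies $|f^{-1}(Z)|<|Z|\leq3$, contrary to Theorem \ref{pullback}. Hence $x$ can be cancelled on the left, and $|f^{-1}(Z)|=|Z|$ for all $Z$. Dually, $x$ can be cancelled on the right.
\end{proof}

\begin{center}
\textit{Until the end of Section \ref{sec:rigid}, $H$ and $K$ are cancellative monoids\\ and $f:\Pf(H)\to\Pf(K)$ is an isomorphism with pullback $g$.}
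\end{center}

The next lemma and Proposition \ref{powers} will be used without further reference. The proof of the second item is that of \cite[Lemma 3]{Ra3}.

\begin{lemma}\label{basic}
Let $a,b\in H$.
\begin{enumerate}
\item $a$ and $b$ commute if and only if $g(a)$ and $g(b)$ commute.
\item $g(H^\times)=K^\times$, and $g(a^{-1})=g(a)^{-1}$ if $a\in H^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $[a][b]=[b][a]$, then $ab\in\{1,a,b,ba\}$, and $ab=ba$ in each case. So $a,b$ commute if and only if $[a],[b]$ do, and likewise in $K$.

(2) Let $a\in H^\times$, $x:=g(a)$ and $y:=g(a^{-1})$. If $a^2=1$, then $xy=x^2=1$. Otherwise $x\notin\{1,x^2,y\}$, and $[a]^2[a^{-1}]=[a^2][a^{-1}]$ yields $x\in\{1,x^2,y,x^2y\}$. Again $xy=1$. The same argument applies to $f^{-1}$.
\end{proof}

\section{The case of groups}\label{sec:groups}

We begin with a test for membership that does not involve cardinalities.

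\begin{lemma}\label{test}
Let $a\in H^\times$ and $X\in\Pf(H)$. Then $X$ meets $\{a,a^2\}$ if and only if $f(X)$ meets $\{g(a),g(a)^2\}$.
\end{lemma}

\begin{proof}
If $X$ meets $\{a,a^2\}$, then $a\in[a^{-1}]X$, and therefore
\[[a^{-1}]X=[a]\,(\{1\}\cup a^{-1}X).\]
Applying $f$, we get $g(a)\in[g(a)^{-1}]f(X)$, as required. For the converse, use $f^{-1}$.
\end{proof}

\begin{proposition}\label{units}
We have $g(ab)=g(a)g(b)$ for all $a,b\in H^\times$.
\end{proposition}

\begin{proof}
Call a triple $(a,b,c)$ of units with $abc=1$ \textit{good} if $g(a)g(b)g(c)=1$, or equivalently, if $g(ab)=g(a)g(b)$. This property is invariant under cyclic permutations. A triple is good if one entry is an integer power of another. It is also good if an entry has order $2$. To see this, we may assume that $a^2=1$ and $ab\notin\{1,a,b\}$, and then $[a][ab]=[a][b]$ forces $g(ab)=g(a)g(b)$.

Suppose that $(a,b,c)$ is not good, and let $x,y,z$ be the images of $a,b,c$ under $g$. Set $p:=ab=c^{-1}$ and $X:=[a][b]=\{1,a,b,p\}$, so that $f(X)=\{1,x,y,xy\}$. No power of $p$ equals $a$ or $b$, and $p^2\neq1$. By Lemma \ref{test}, $f(X)$ contains $g(p)$ or $g(p^2)$, and the only possibility is $g(p^2)=xy$. If $(xy)^2=1$, then $(x,y,(xy)^{-1})$ is good for $f^{-1}$, which gives $g(ab)=xy$. Hence $p^4\neq1$. By Lemma \ref{test} again, $X$ contains $p^2$ or $p^4$, and this leaves only $p^4=p$. Thus $c^3=1$ and $xy=z$.

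By cyclic symmetry, also $a^3=1$ and $yz=x$. So $x^3=1$ and $x^{-1}yx=y^{-1}$. Conjugating three times gives $y=y^{-1}$. Then $b^2=1$, and the triple is good after all.
\end{proof}

For finite groups, we use complements of single elements, as Rago did in the abelian case \cite{Ra2}.

\begin{lemma}\label{finite}
Let $G\not\simeq C_2^2$ be a finite group. An automorphism $F$ of $\Pf(G)$ that fixes all $2$-element sets is the identity.
\end{lemma}

\begin{proof}
The absorbing element $G$ is fixed by $F$. The sets $X\neq G$ with $[b]X=G$ for all $b\neq1$ are precisely the sets $G_c:=G\setminus\{c\}$ with $c\neq1$, because $c\notin[cd^{-1}]X$ if $c,d\notin X$. Hence there is a permutation $\sigma$ of $G$ with $\sigma(1)=1$ and $F(G_c)=G_{\sigma(c)}$ for $c\neq1$.

Call $X$ \textit{aperiodic} if $[s]X\neq X$, that is, $sX\neq X$, for all $s\neq1$. This property is preserved by $F$ and $F^{-1}$. Let $X$ be aperiodic and $c\notin X$. Then $Y:=G\setminus X^{-1}c$ contains $1$, and $d\notin XY$ is equivalent to $X^{-1}d=X^{-1}c$, hence to $d=c$. So $XY=G_c$ and $\sigma(c)\notin F(X)$. It follows that $F(X)\subseteq\sigma(X)$, and the same argument for $F^{-1}$ gives $F(X)=\sigma(X)$.

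We claim that $\sigma(a)=a$ for all $a\neq1$. If $a^2\neq1$, this holds because $[a]$ is aperiodic. Let $a^2=1$. If $|G|\leq4$, then $G$ is cyclic and $\sigma$ fixes all other elements. Otherwise, choose $b\notin\{1,a,\sigma(a),a\sigma(a)\}$. The set $X=\{1,a,b\}$ is aperiodic, as it is not a subgroup of order $3$, and $[a]X=[a][b]$. Hence $\sigma(a)\in F(X)\subseteq\{1,a,b,ab\}$, which proves the claim.

Thus $F$ fixes the aperiodic sets. If $sX=X$ with $s\neq1$, then $s\in X$ and $X=[s](X\setminus\{s\})$. Induction on $|X|$ finishes the proof.
\end{proof}

\begin{theorem}\label{groups}
If $H$ is a group, then $g$ is an isomorphism. If, moreover, $H\not\simeq C_2^2$, then $f$ is the augmentation of $g$.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{units}. For the second, we may assume that $K=H$, that $g$ is the identity and, by Lemma \ref{finite}, that $H$ is infinite. Let $X\in\Pf(H)$ and $X':=f(X)$.

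Suppose first that $H$ has infinitely many squares, and let $a\in X$. There are infinitely many $t$ with $(at)^2\notin X'$, so we can choose one for which also $at\notin X'$ and $ata\notin X'$. Since $at\in X[t]$, Lemma \ref{test} shows that $X'\cup X't$ contains $at$ or $(at)^2$. By the choice of $t$, this means that $at\in X't$. Hence $X\subseteq X'$, and by symmetry $X=X'$.

Suppose now that $H$ has finitely many squares. Then $H$ is torsion. By Dietzmann's lemma \cite[14.5.7]{Ro}, a finite, conjugation-invariant set of elements of finite order generates a finite normal subgroup. So the squares generate a finite normal subgroup, whose quotient is abelian of exponent $2$. Therefore $H$ is locally finite, and we can conclude as in \cite{PD}. Choose a finite subgroup $G\supseteq X$ with $|G|>4$. Then $f$ fixes $G=\prod_{a\in G}[a]$, so it restricts to an automorphism of $\Pf(G)=\{Y:YG=G\}$, and $X'=X$ by Lemma \ref{finite}.
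\end{proof}

\section{What happens to sets with three elements?}\label{sec:three}

\begin{center}
\textit{In this section and the next, $H$ is not a group.}
\end{center}

By Proposition \ref{cancel}, $f$ now preserves cardinalities. An element $a\neq1$ is a \textit{left quotient} of $X$ of \textit{multiplicity} $n\geq1$ if there are exactly $n$ pairs $(p,q)$ of elements of $X$ with $ap=q$. \textit{Right quotients} are defined by $pa=q$. The following observation is due to Rago \cite[Lemma 5]{Ra3}; see also \cite[Proposition 2.7]{BT}.

\begin{lemma}\label{quot}
For every $X\in\Pf(H)$, the map $g$ sends the left (right) quotients of $X$ onto the left (right) quotients of $f(X)$ and preserves their multiplicities.
\end{lemma}

\begin{proof}
The multiplicity of $a$ as a left quotient is $|X\cap aX|=2|X|-|[a]X|$. The case of right quotients is dual.
\end{proof}

\begin{proposition}\label{mixed}
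Let $u\neq1$ be a unit and $a$ a non-unit of $H$, and set $v:=g(u)$ and $x:=g(a)$. Then $f(\{1,u,a\})=\{1,v,x\}$, $g(ua)=vx$ and $g(au)=xv$.
\end{proposition}

\begin{proof}
Let $X:=\{1,u,a\}$. The non-units among the right quotients of $X$ are $a$ and $u^{-1}a$, and those among the left quotients are $a$ and $au^{-1}$. By Lemma \ref{quot}, the last two assertions thus follow from the first one, applied to $u^{-1}$.

Suppose that $u^2=1$. From $[u]X=[u][a]$ and $X[u]=[a][u]$, we get
\[f(X)\subseteq\{1,v,x,vx\}\cap\{1,v,x,xv\},\]
and we are done unless $u$ and $a$ commute. In that case $X^2=X[a]\neq X[ua]$, and $[u][ua]=[u][a]$ gives $g(ua)=vx$. So $Y:=f(X)$ satisfies $Y^2=Y[x]\neq Y[vx]$. The equality fails for $\{1,v,vx\}$, where $x^2\in Y^2\setminus Y[x]$, and the inequality fails for $\{1,x,vx\}$. Hence $Y=\{1,v,x\}$.

From now on, let $u^2\neq1$. The set $f(X)$ contains $v$ or $v^2$ by Lemma \ref{test}, and it contains a non-unit because $x$ is one of its quotients. So $f(X)=\{1,w,x'\}$ with a unit $w\in\{v,v^2\}$ and a non-unit $x'$. Comparing right quotients, we obtain $w\in\{v,v^{-1}\}$ and
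\begin{equation}\label{eq:mixed}
\{x,g(u^{-1}a)\}=\{x',w^{-1}x'\}.
\end{equation}

Assume that $u$ has finite order $m\geq3$, and let $x''$ be the non-unit in $f(\{1,u^{-1},a\})$. We apply $f$ to
\[[u]^{m-2}\{1,u,a\}=[u]^{m-2}\{1,u^{-1},a\}\]
and compare non-units. This gives $[v]^{m-2}x'=[v]^{m-2}x''$, and hence $x'=x''$, since $[v]^{m-2}=\langle v\rangle\setminus\{v^{-1}\}$. By \eqref{eq:mixed} for $u$ and for $u^{-1}$, the element $g^{-1}(x')$ lies in $\{a,u^{-1}a\}\cap\{a,ua\}=\{a\}$. So $x'=x$. For the same reason, the non-unit in $f(\{1,u^{-1},u^{-1}a\})$ is $z:=g(u^{-1}a)$. Now
\[[u^{-1}]\{1,u,a\}=[u]\{1,u^{-1},u^{-1}a\}\]
yields $\{x,v^{-1}x\}=\{z,vz\}$. As $z\neq x$, we get $z=v^{-1}x$, and $w=v$ by \eqref{eq:mixed}.

Assume finally that $u$ has infinite order. Then $w=v$, and by \eqref{eq:mixed} either $x'=x$ or $g(u^{-1}a)=vx$. In both cases $g(u^{-1}a)=v^{\pm1}x$, and likewise $g(u^{-3}a)=v^{\pm3}x$. Lemma \ref{test}, applied to $u,u^2,u^3$ and $u^6$, shows that $f(\{1,u,u^3,a\})$ contains $v$ and $v^3$. Its remaining element $y\neq1$ is a non-unit, and Lemma \ref{quot} gives
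\[\{x,g(u^{-1}a),g(u^{-3}a)\}=\{y,v^{-1}y,v^{-3}y\}.\]
Neither $\{0,1,3\}$ nor $\{0,1,-3\}$ is a translate of $\{0,-1,-3\}$ in $\Z$. So $g(u^{-1}a)\neq vx$, and $x'=x$.
\end{proof}

It is convenient to view a finite subset $X$ of $H$ or $K$ as a directed graph. For $p,q\in X$, we draw an \textit{arrow} from $p$ to $q$ with \textit{label} $d$ if $q=dp$ and $d$ is a non-unit. Two points are joined by at most one arrow, and a \textit{right translate} $Xc$ is the same labelled graph as $X$. By Lemma \ref{quot}, $g$ maps the labels of $X$ to those of $f(X)$, counted with multiplicity.

A \textit{triangle} is a set of the form
\[\Delta(a,b):=\{1,b,ab\},\]
where $a$ and $b$ are non-units. Its labels are $a$, $b$ and $ab$. We call it \textit{proper} if they are distinct, that is, if $a\neq b$; note that $\Delta(a,a)=[a]^2$. A set $X=\{1,p,q\}$ with two distinct non-units $p,q$ has three arrows if it is a triangle, and two arrows otherwise. Its image again contains two non-units, by Lemma \ref{quot} and by Proposition \ref{mixed} for $f^{-1}$. Consequently, $f$ and $f^{-1}$ map triangles to triangles, and
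\begin{equation}\label{eq:nontriangle}
f(X)=g(X)\quad\text{if $|X|=3$, $X\not\subseteq H^\times$ and $X$ is not a triangle.}
\end{equation}

\begin{lemma}\label{noncomm}
If the non-units $a,b\in H$ do not commute, then $g(ab)=g(a)g(b)$, and $f(X)=g(X)$ for $X=\{1,b,ab\}$ and for $X=\{1,a,ab\}$.
\end{lemma}

\begin{proof}
Let $x,y,z$ be the images of $a,b,ab$ under $g$; no two of them commute. Let $X:=\{1,b,ab\}$. The non-units in $f(X)$ are two of $x,y,z$. Suppose that $f(X)=\{1,x,s\}$, where $s=g(r)$ with $r\in\{b,ab\}$. Then $a$ is a right quotient of $X$, which is only possible if $aba=b$. In particular, $ara=r$.

Let $w$ be the element of $\{y,z\}$ different from $s$. By Lemma \ref{quot}, it is both a left and a right quotient of $f(X)$. So $wx=s$ or $ws=x$, and also $xw=s$ or $sw=x$. Since $w$ commutes with neither $x$ nor $s$, we have $wx=s$ and $sw=x$, or else $ws=x$ and $xw=s$. Either way $x^2=s^2$. Thus $a^2=r^2$ commutes with $r$, and $r=a^2ra^2=ra^4$, a contradiction.

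Hence $f(X)=\{1,y,z\}$. Its third label is $x$, so $z=xy$ or $y=xz$. Dually, $f(\{1,a,ab\})=\{1,x,z\}$, and $z=xy$ or $x=zy$. Suppose that $z\neq xy$. Then $x^2=xzy=y^2$, so $a^2=b^2$. This implies
\[[a][ab][b]^2=[a]^2[b]^3,\]
because the only elements $a^ib^j$ of the right-hand side that are not visibly on the left are $a^2=b^2$ and $b^3=a^2b$ (cf.\ \cite[Lemma 2.4]{TY3}). It follows that $z=x^iy^j$ for some $i,j\in\N_0$, and $y=x^{i+1}y^j$. If $j\geq1$, then $x$ is a unit, and if $j=0$, then $x$ and $y$ commute. Both are impossible.
\end{proof}

\begin{lemma}\label{translate}
If $X\in\Pf(H)$ contains a right translate of a proper triangle $T$, then $f(X)$ contains a right translate of $f(T)$.
\end{lemma}

\begin{proof}
For $T=\Delta(a,b)$, set $T^*:=\{1,a,ab\}$. We claim that $f(T^*)=f(T)^*$. If $ab\neq ba$, this follows from Lemma \ref{noncomm}. If $ab=ba$, then $T^*=\Delta(b,a)$, and $f(T)$, $f(T^*)$ are distinct triangles with the same three commuting labels. At most one of three commuting non-units is the product of the other two, so the claim holds again.

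By inclusion-exclusion and $|aX\cap abX|=|X\cap bX|$, we have
\[|T^*X|=3|X|-\sum_{d\in\{a,b,ab\}}|X\cap dX|+|\{c\in H:Tc\subseteq X\}|.\]
The same formula holds in $K$ for $f(T)$ and $f(X)$. By the claim and Lemma \ref{quot}, all terms but the last agree in the two formulas. Hence so does the last.
\end{proof}

For a proper triangle $T$, there is a unique bijection $\pi_T:T\to f(T)$ that maps, for each label $d$, the two ends of the arrow labelled $d$ to the two ends of the arrow labelled $g(d)$. We set $\eps_T(d):=1$ if $\pi_T$ preserves the direction of this arrow and $\eps_T(d):=-1$ otherwise. The key point of this section is that the sign does not depend on $T$.

\begin{proposition}\label{sign}
There is a map $\eps:H\setminus H^\times\to\{1,-1\}$ such that $\eps_T(d)=\eps(d)$ for every proper triangle $T$ and every label $d$ of $T$. Moreover, $\eps(d^2)=\eps(d)$.
\end{proposition}

\begin{proof}
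Consider first a set $X=\{1,c,bc,abc\}$, where $a,b,c$ are non-units and the six labels $a,b,ab,c,bc,abc$ are distinct. We refer to the $3$-element subsets of $X$ and $f(X)$ as faces. Each face of $X$ is a right translate of a proper triangle $T$, and by Lemma \ref{translate} some face of $f(X)$ is a right translate of $f(T)$. As the labels are distinct, this defines a bijection between the faces of $X$ and those of $f(X)$. Let $\pi:X\to f(X)$ send the point omitted by a face to the point omitted by the corresponding face. The ends of the arrow labelled $d$ form the intersection of two faces, and the two corresponding faces meet in the ends of the arrow labelled $g(d)$. So $\pi$ maps the former pair to the latter. By uniqueness, $\pi$ agrees on each face with the map $\pi_T$, up to the translations. Hence two faces of $X$ give the same sign to their common label.

Next, let $d$ be a non-unit, $x:=g(d)$ and $n\geq2$. Looking at the labels, we see that $f$ maps $\Delta(d,d^n)$ and $\Delta(d^n,d)$ to $\Delta(x,x^n)$ and $\Delta(x^n,x)$, in this order or in the opposite one. All six signs of the two triangles are $1$ in the first case and $-1$ in the second. Let $\eps_n(d)$ be their common value.

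Finally, let $d$ be a label of a proper triangle $T=\Delta(a,b)$, and set $c:=d^n$ with $n$ large. If $d\in\{b,ab\}$, we apply the first paragraph to $\{1\}\cup Tc$ and its faces $Tc$ and $\Delta(d,c)$. If $d=a$, we apply it to $T\cup\{cab\}$ and its faces $T$ and $\Delta(c,d)b$. In both cases the six labels are distinct, as $n$ is large. So $\eps_T(d)=\eps_n(d)$ for all large $n$, and this value is independent of $T$. The last assertion follows by considering $\Delta(d,d^2)$.
\end{proof}

A non-unit $d$ is \textit{reversed} if $\eps(d)=-1$. This is equivalent to $f(\{1,d,d^3\})=\{1,g(d)^2,g(d)^3\}$, which is the definition used in \cite{Ra3}. Let $R$ consist of $1$ and the reversed elements.

The elements of $R$ are central. Indeed, if a non-unit $d$ does not commute with $b$, then it does not commute with the non-unit $db$, and all signs of $\Delta(d,db)$ are $1$ by Lemma \ref{noncomm}. Hence $g(R)$ is central in $K$, and we can define
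\[\varphi:H\to K[g(R)^{-1}],\qquad
\varphi(a):=\begin{cases}g(a)^{-1}&\text{if }a\in R,\\ g(a)&\text{if }a\notin R.\end{cases}\]
By Proposition \ref{sign}, an arrow from $p$ to $q$ with label $d$ in a proper triangle $T$ satisfies $\pi_T(q)=\varphi(d)\pi_T(p)$. In particular,
\begin{equation}\label{eq:triangle}
\pi_T(q)=\varphi(q)\pi_T(1)\qquad\text{for all }q\in T.
\end{equation}

\begin{lemma}\label{phi}
Let $a,b\in H$ be non-units. Then $\varphi(ab)=\varphi(a)\varphi(b)$. If $\eps(a)=\eps(b)$, then $\eps(ab)=\eps(a)$. In particular, $R$ is a submonoid of $H$.
\end{lemma}

\begin{proof}
If $a=b$, use $\eps(a^2)=\eps(a)$. Otherwise, for $T=\Delta(a,b)$, we have
\[\varphi(ab)\pi_T(1)=\pi_T(ab)=\varphi(a)\pi_T(b)=\varphi(a)\varphi(b)\pi_T(1),\]
which gives the first assertion. If $\eps(a)=\eps(b)\neq\eps(ab)$, it follows that $g(a)g(b)g(ab)=1$, which is impossible for non-units.
\end{proof}

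\begin{lemma}\label{comparable}
If $r$ is reversed and $b\neq r$ is a non-unit, then $\{1,r,b\}$ is a triangle. In particular, $R\neq\{1\}$ implies that $H$ is reduced.
\end{lemma}

\begin{proof}
Set $U:=\{1,r,b\}$, $x:=g(r)$ and $y:=g(b)$, and suppose that $U$ is not a triangle. Then $f(U)=\{1,x,y\}$ by \eqref{eq:nontriangle}, and this set is not a triangle either. If $b\notin R$, then $\varphi(rb)=x^{-1}y$. So $y=g(rb)x$ or $x=g(rb)y$, a contradiction.

Hence $b\in R$. Set $t:=r^2b^2$ and $X:=U\cup\{t\}$. All labels of the proper triangles $\{1,r,t\}$ and $\{1,b,t\}$ are reversed, so their images are $\{1,xy^2,x^2y^2\}$ and $\{1,x^2y,x^2y^2\}$. By Lemma \ref{translate}, $f(X)$ contains a right translate of each. Since $X$ has only one arrow labelled $t$, the set $f(X)$ has only one arrow labelled $x^2y^2$, and so both are translated by the same element $c$. Thus $f(X)=\{1,xy^2,x^2y,x^2y^2\}c$ and
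\[f(U)f(X)=(\{1,x,y\}\cup x^2y^2W)c,\]
where $W:=\{1,x,y,x^{-1},y^{-1},xy^{-1},x^{-1}y\}$. The union is disjoint, because $x^2y^2W\subseteq xyK$. As $f(U)$ is not a triangle, we have $x\neq y^2$ and $y\neq x^2$. So $|W|=7$ if $x^2\neq y^2$, and $|W|=6$ if $x^2=y^2$. On the other hand, $|U^2|\leq6$, and $|U^2|\leq5$ if $r^2=b^2$. Therefore
\[|UX|\leq|U^2|+3<|W|+3=|f(UX)|,\]
a contradiction. For the last assertion, note that $\{1,r,ur\}$ is not a triangle if $u\neq1$ is a unit.
\end{proof}

\section{From three elements to all finite sets}\label{sec:rigid}

The second claim in the next proof adapts the inclusion-exclusion argument of Lov\'asz, M\"uller and Nash-Williams from reconstruction theory; see \cite{ACKR}. In the last step, we delete an element from a factor without changing the product, in the spirit of \cite[Lemma 3.1]{TY3}.

\begin{proposition}\label{rigid}
Let $F$ be an automorphism of $\Pf(H)$ that fixes all $2$-element sets and all $3$-element sets containing a non-unit. Then $F$ is the identity.
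\end{proposition}

\begin{proof}
Recall that $F$ preserves cardinalities. Set $G:=H^\times$ and fix a non-unit $s$. For $X\in\Pf(H)$, we write $X':=F(X)$ and $X_0:=X\cap G$.

\medskip\noindent\textbf{Claim 1:} \textit{We have $X'\cap G=X_0$.}

\smallskip\noindent\textit{Proof of claim:} Let $1\neq a\in X_0$ and $t:=s^n$. Applying $F$ to
\[\{1,a^{-1},t\}X=\{a,1,ta\}(a^{-1}X),\]
we find that $ta\in X'\cup a^{-1}X'\cup tX'$. For large $n$, this means that $a\in X'$. The other inclusion follows by using $F^{-1}$.

\medskip\noindent\textbf{Claim 2:} \textit{If $X_0u\neq X_0$ for all $u\in G\setminus\{1\}$, then $X'=X$.}

\smallskip\noindent\textit{Proof of claim:} We use induction on $n:=|X|$. The case $n\leq3$ is covered by the hypothesis and Claim 1, so let $n\geq4$. Let $S$ be a set of at most $n-2$ non-units, and let $t$ be a power of $s$ with $tSX\cap X=tSX'\cap X'=\emptyset$. By induction, $F$ fixes $\{1\}\cup S$ and $\{1\}\cup tS$. Hence $|X\cup SX|=|X'\cup SX'|$ and $|SX|=|SX'|$, and so
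\begin{equation}\label{eq:deck}
|X\cap SX|=|X'\cap SX'|.
\end{equation}

For $p\in X\setminus G$, let $D_X(p)$ be the set of labels of the arrows of $X$ that end in $p$, and define $D_{X'}(p)$ for $p\in X'\setminus G$ in the same way. These sets have at most $n-1$ elements. For a set $E$ of non-units, put
\[\mu(E):=|\{p\in X\setminus G:D_X(p)=E\}|-|\{p\in X'\setminus G:D_{X'}(p)=E\}|.\]
There are at most $2(n-1)$ sets $E$ with $\mu(E)\neq0$. The number $|X\cap SX|$ counts the $p$ for which $D_X(p)$ meets $S$, and $|X\setminus G|=|X'\setminus G|$ by Claim 1. So \eqref{eq:deck} and inclusion-exclusion give
\[\sum_{E\supseteq S}\mu(E)=0\qquad\text{whenever }|S|\leq n-2.\]
Suppose that $\mu\neq0$, and let $D$ be maximal with $\mu(D)\neq0$. Then $\sum_{E\supseteq D}\mu(E)=\mu(D)$, which forces $|D|=n-1$. For each $A\subseteq D$, we now have
\[\sum_{E\,:\,E\cap D=A}\mu(E)=\sum_{A\subseteq S\subseteq D}(-1)^{|S\setminus A|}\sum_{E\supseteq S}\mu(E)=\pm\mu(D)\neq0.\]
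Thus $2^{n-1}\leq2(n-1)$, which is false for $n\geq4$. Hence $\mu=0$.

So, for each $p\in X\setminus G$, there is $p'\in X'\setminus G$ with $D_X(p)=D_{X'}(p')$. This set contains $p$ and $p'$, whence $p'\in pH$ and $p\in p'H$. It follows that $p'=pu$ for a unit $u$. For $e\in X_0$, we have $pe^{-1}\in D_X(p)=D_{X'}(pu)$, which means that $eu\in X'$. By Claim 1, $X_0u=X_0$, and so $u=1$. Therefore $X\subseteq X'$, and the claim follows.

\medskip
We now prove that $X'=X$ in general, by induction on $|X_0|$. By Claim 2, we may assume that $X_0u=X_0$ for a unit $u\neq1$. Then $\langle u\rangle\subseteq X_0$, and $u$ has finite order $m$. For $t:=s^n$ with $n\in\N$, set
\[A:=\{1,u,t\},\qquad B:=[tu]X,\qquad B^-:=B\setminus\{u\}.\]
Since $1,u^2,tu\in B^-$, we have $Au\subseteq AB^-$, and so $AB=AB^-$. The set $B^-$ has fewer units than $X$ and is therefore fixed by $F$. Hence $AB$ is fixed, that is,
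\[\{1,u,t,tu,utu,t^2u\}X=\{1,u,t,tu,utu,t^2u\}X'.\]
Suppose that there is $p\in X\setminus X'$. For large $n$, neither $t^2up$ nor $tup$ lies in $X'\cup uX'$, so $t^2up\in utuX'$. As $X'$ is finite, there are $q\in X'$ and $n,k\in\N$ with
\[s^{2n}up=us^nuq\qquad\text{and}\qquad s^{2n+2k}up=us^{n+k}uq.\]
Cancelling $s^nuq$, we obtain $s^{2k}=us^ku^{-1}$. Conjugating $m$ times gives $s^{2^mk}=s^k$, a contradiction. Thus $X\subseteq X'$, and $X=X'$.
\end{proof}

We can now combine this with the case of groups. In the next statement, $H$ is allowed to be a group.

\begin{theorem}\label{nonreduced}
Suppose that $H$ is not reduced, or that $H$ has no reversed elements. Then $g$ is an isomorphism, and $f$ is its augmentation unless $H\simeq C_2^2$.
\end{theorem}

\begin{proof}
By Theorem \ref{groups}, we may assume that $H$ is not a group. By Lemma \ref{comparable}, $R=\{1\}$ in both cases, so $\varphi=g$. Propositions \ref{units} and \ref{mixed} and Lemma \ref{phi} show that $g$ is an isomorphism. For a proper triangle $T$, the map $\pi_T$ preserves all directions, so $\pi_T(1)=1$ and $f(T)=g(T)$ by \eqref{eq:triangle}. In view of \eqref{eq:nontriangle} and $\Delta(a,a)=[a]^2$, Proposition \ref{rigid} applies to $X\mapsto g^{-1}(f(X))$.
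\end{proof}

\section{Reduced monoids and the classification}\label{sec:main}

Let $H$ be a reduced cancellative monoid. We call $d$ a \textit{divisor} of $a$ if $a\in HdH$, and we let $H_c$ be the set of all $a\in H$ such that
\begin{enumerate}
\item[(i)] every divisor of $a$ is central in $H$, and
\item[(ii)] for every $b\in H$, we have $a\in bH$ or $b\in aH$.
\end{enumerate}
If $H$ is commutative, then $H_c$ is Rago's monoid $H_v$ of pseudo-units, and the next two lemmas reduce to \cite[Lemma 15]{Ra3} and to the construction in \cite{Ra1,Ra3}.

\begin{lemma}\label{core}
The set $H_c$ is a submonoid of $H$ that contains all divisors of its elements. Its quotient group is $\Gamma=H_c\cup H_c^{-1}$. With $I:=H\setminus H_c$, we have $H[H_c^{-1}]=\Gamma\sqcup I$, and $I$ is empty or an ideal of this monoid.
\end{lemma}

\begin{proof}
Let $d$ be a divisor of $a\in H_c$. Then $d$ satisfies (i), and $a=de$ with $d$ and $e$ central. Applying (ii) to $a$ and $be$ and cancelling $e$, we see that $d$ satisfies (ii).

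Clearly $1\in H_c$. Let $a,a'\in H_c$ and $b\in H$. If $a\in bH$, then $b$ is central and $aa'\in bH$. Otherwise, $b=ab'$ with $b'\in H$. Then (ii) for $a'$ and $b'$ gives (ii) for $aa'$ and $b$. Moreover, if $b$ is a divisor of $aa'$, then $b'$ is a divisor of $a'$, so that $b'$ and $b$ are central. Thus $aa'\in H_c$.

It follows from (ii) that $\Gamma=H_c\cup H_c^{-1}$, and this set is disjoint from $I$ as $H$ is reduced. We have shown that $HIH\subseteq I$. Finally, if $a\in H_c$ and $b\in I$, then $a\notin bH$, so $b=ab'$ with $b'\in I$. Hence $a^{-1}I\subseteq I$.
\end{proof}

By a \textit{cone} we mean a submonoid $V$ of $\Gamma$ with $V\cup V^{-1}=\Gamma$ and $V\cap V^{-1}=\{1\}$. Equivalently, $V$ is the set of elements $\geq1$ for a total order on the group $\Gamma$. For instance, $H_c$ is a cone. For a cone $V$, we define the monoid
\[H^V:=V\sqcup(H\setminus H_c)\subseteq H[H_c^{-1}],\]
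and, for $X\in\Pf(H)$, the set
\[F_V(X):=m^{-1}X,\]
where $m$ is the least element of $X\cap H_c$ in the order given by $V$.

\begin{lemma}\label{deform}
The map $F_V:\Pf(H)\to\Pf(H^V)$ is an isomorphism, and $F_V(X)$ is the only set of the form $\gamma X$ with $\gamma\in\Gamma$ that belongs to $\Pf(H^V)$.
\end{lemma}

\begin{proof}
Let $X$ be a finite subset of $\Gamma\sqcup I$ that meets $\Gamma$. Since $\Gamma I=I$, we have $\gamma X\in\Pf(H^V)$ if and only if $1\in\gamma(X\cap\Gamma)\subseteq V$, that is, if and only if $\gamma^{-1}$ is the least element of $X\cap\Gamma$. This proves the second assertion. The same statement for the cone $H_c$ provides an inverse of $F_V$. As $\Gamma$ is central, $F_V(X)F_V(Y)$ has the form $\gamma XY$, so it equals $F_V(XY)$.
\end{proof}

We have now gathered everything needed for the main result.

\begin{theorem}\label{main}
Let $H$ be a cancellative monoid with $|H|\neq2$, and let $K$ be an arbitrary monoid. Then $\Pf(H)\simeq\Pf(K)$ if and only if one of the following holds.
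\begin{enumerate}
\item $H$ is not reduced and $K\simeq H$.
\item $H$ is reduced and $K\simeq H^V$ for some cone $V$ in the quotient group of $H_c$.
\end{enumerate}
In case \textup{(1)}, every isomorphism $\Pf(H)\to\Pf(K)$ is an augmentation, unless $H\simeq C_2^2$. In case \textup{(2)}, every isomorphism $\Pf(H)\to\Pf(K)$ has the form
\[X\mapsto h(F_V(X))\]
for a unique cone $V$ and a unique isomorphism $h:H^V\to K$.
\end{theorem}

\begin{proof}
The conditions are sufficient by Lemma \ref{deform}. Conversely, let $f:\Pf(H)\to\Pf(K)$ be an isomorphism with pullback $g$. By Proposition \ref{cancel}, $K$ is cancellative, so the previous sections apply. Theorem \ref{nonreduced} settles the case where $H$ is not reduced, and the trivial monoid needs no argument. So let $H$, and hence $K$, be reduced and non-trivial. By Lemma \ref{phi}, $\varphi$ is a homomorphism.

We first show that $R\subseteq H_c$. Let $r\in R$. If $r=ab$, then one of $a,b$ lies in $R$, by Lemma \ref{phi}. This factor is central, and by cancellation so is the other. If $r=pdq$, then $p$ is therefore central, and $r=d(pq)$ shows that $d$ is central. This proves (i). By Lemma \ref{comparable}, $r\in Hb$ or $b\in Hr$ for each $b\in H$, and together with (i) this gives (ii).

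The map $\varphi$ is injective, because $g$ is injective and $K$ is reduced. It sends $R$ to central units, so it extends to an injective homomorphism
\[\varphi:H[R^{-1}]\to K[g(R)^{-1}].\]
This extension sends $a\in H\setminus R$ to $g(a)$, and $r^{-1}\in R^{-1}$ to $g(r)$. Hence $H':=(H\setminus R)\cup R^{-1}$ equals $\varphi^{-1}(K)$. It is thus a submonoid of $H[R^{-1}]\subseteq H[H_c^{-1}]$, and $\varphi$ restricts to an isomorphism $h:H'\to K$. The monoid
\[V:=H'\cap\Gamma=(H_c\setminus R)\cup R^{-1}\]
contains exactly one of $\gamma$ and $\gamma^{-1}$ for each $\gamma\in\Gamma\setminus\{1\}$. So $V$ is a cone, and $H'=H^V$.

We claim that $f(X)=h(F_V(X))$ if $|X|\leq3$. It suffices to find $p\in R$ with $f(X)=\varphi(p^{-1}X)$, since then $p^{-1}X=h^{-1}(f(X))\in\Pf(H^V)$, and Lemma \ref{deform} applies. For $X=[a]$, take $p=a$ if $a\in R$, and $p=1$ otherwise. The case $X=[a]^2$ follows by squaring. If $|X|=3$ and $X$ is not a triangle, then $X\cap R=\{1\}$ by Lemma \ref{comparable}, and $p=1$ works by \eqref{eq:nontriangle}. If $X$ is a proper triangle, let $p:=\pi_X^{-1}(1)$. By \eqref{eq:triangle}, we have $\varphi(p)\pi_X(1)=1$. As $K$ is reduced, this implies that $p\in R$, and $f(X)=\varphi(X)\varphi(p)^{-1}=\varphi(p^{-1}X)$. The claim is proved. By Proposition \ref{rigid}, the automorphism $X\mapsto F_V^{-1}(h^{-1}(f(X)))$ is the identity, so $f$ has the stated form.

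For the uniqueness, let $(V,h)$ be any pair that represents $f$. Evaluating $f$ at $[a]$ and $\{1,a,a^3\}$, we see that an element $a\neq1$ of $H_c$ is reversed if and only if $a\notin V$. So $f$ determines $V$, and hence also $h$.
\end{proof}

Both exceptions are necessary. The two monoids of order $2$ have isomorphic power monoids \cite[Example 4.4]{TY3}, and by Theorem \ref{pullback} no other monoid shares this power monoid. The automorphism group of $\Pf(C_2^2)$ is $S_3\times S_3$ \cite[Example 2]{Ra2}.

The first case of the following corollary contains the conjecture of Peng and Deng. The last case covers the finitely generated submonoids of $\Z^n$, about which Bhowmik and Tringali asked in \cite{BT}. As usual, a non-unit is \textit{irreducible} if it is not a product of two non-units.

\begin{corollary}
Let $H\not\simeq C_2^2$ be a cancellative monoid. Every automorphism of $\Pf(H)$ is an augmentation if $H$ is not reduced, if $H$ has trivial centre, or if every non-unit of $H$ is a product of irreducible elements and $H\not\simeq(\N_0,+)$.
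\end{corollary}

\begin{proof}
By Theorem \ref{nonreduced}, we may assume that $H$ is reduced, and by Theorem \ref{main} it suffices to show that $H_c=\{1\}$. This is clear if the centre is trivial. In the last case, if $H_c\neq\{1\}$, then $H_c$ contains an irreducible element $p$. By (ii), $p$ is the only irreducible element of $H$, so $H=\langle p\rangle\simeq(\N_0,+)$.
\end{proof}

The deformations disappear once infinite sets are admitted.

\begin{corollary}
If $H$ and $K$ are cancellative monoids with $\mathcal P_1(H)\simeq\mathcal P_1(K)$, then $H\simeq K$.
\end{corollary}

\begin{proof}
Tringali and Wen \cite[Theorem 2.3]{TW} proved that, for cancellative $H$ and $K$, every isomorphism $f:\mathcal P_1(H)\to\mathcal P_1(K)$ restricts to an isomorphism $\Pf(H)\to\Pf(K)$. Let $g$ be its pullback. By Theorem \ref{nonreduced}, it is enough to rule out a reversed element $r$. For such an $r$, set $M:=\langle r\rangle\setminus\{r\}$ and $T:=\{1,r^2,r^3\}$. Since $M^2=M=TM$, the set $f(M)$ is a submonoid of $K$ that contains $f(T)=\{1,g(r),g(r)^3\}$. Hence $[g(r)]f(M)=f(M)$, and so $[r]M=M$, a contradiction.
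\end{proof}

We close with two examples. The first is a non-commutative variant of \cite[Example 19]{Ra3}.

\begin{example}
Let $V_1\subseteq\Z^2$ be the cone of the lexicographic order, and let $V_2:=\{(i,j)\in\Z^2:i+j\sqrt2\geq0\}$. Let $L$ be the free monoid on two letters, and consider the submonoids
\[H_k:=(V_k\times\{1\})\cup(\Z^2\times(L\setminus\{1\}))\qquad(k=1,2)\]
of $\Z^2\times L$. They are reduced and cancellative, and both the centre of $H_k$ and $(H_k)_c$ equal $V_k\times\{1\}$. By Theorem \ref{main}, $\Pf(H_1)\simeq\Pf(H_2)$. However, $H_1\not\simeq H_2$, because $V_1$ has an irreducible element and $V_2$ has none.
\end{example}

By Theorem \ref{main} and a glance at the two exceptions, an isomorphism $\Pf(H)\to\Pf(K)$ preserves cardinalities whenever $H$ or $K$ is cancellative. Tringali and Yan \cite[Section 3]{TY3} asked whether this holds for all monoids. It does not.

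\begin{example}\label{wild}
Let $A=\{a_0,a_1,a_2\}$ and $B=\{b_0,b_1,b_2\}$, with indices modulo $3$. We turn $H:=\{1\}\sqcup A\sqcup B$ into a commutative monoid by setting $a_ia_j=a_ib_j=b_ib_j=b_{i+j}$. Let $X:=\{1\}\cup A$ and $X':=X\cup\{b_0\}$. For every $Y\neq\{1\}$ in $\Pf(H)$, we have
\[XY=X\cup Y\cup B=X'Y.\]
Moreover, neither $X$ nor $X'$ is a product $YZ$ with $Y,Z\neq\{1\}$. Indeed, we would have $A\subseteq Y\cup Z$, so one factor would contain two elements of $A$, and $YZ$ would contain two elements of $B$. It follows that the map which interchanges $X$ and $X'$ and fixes all other sets is an automorphism of $\Pf(H)$. It sends a set with four elements to a set with five.
\end{example}

\end{document}
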